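# A short proof of the Li–Ye theorem on instanton 2-torsion and Dehn surgery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Ye proved that if a positive surgery on a nontrivial knot has no 2-torsion in its framed instanton homology, then the knot is an instanton L-space knot and the slope exceeds $2g-1$. We prove their theorem, with both of its refinements, by counting dimensions. At a half-integer slope, the absence of 2-torsion forces two bypass exact triangles to split. Comparing the two resulting formulas for one Poincaré polynomial shows that the surgery is an L-space.

## 1. Introduction

Let $I^\sharp$ denote framed instanton homology, and put
$$t_2(Y)=\tfrac12\big(\dim I^\sharp(Y;\mathbb F_2)-\dim I^\sharp(Y;\mathbb C)\big).$$
By universal coefficients, $t_2(Y)$ is a nonnegative integer, and it vanishes exactly when $I^\sharp(Y;\mathbb Z)$ has no 2-torsion. A rational homology sphere $Y$ is an *instanton L-space* if $\dim I^\sharp(Y;\mathbb C)=|H_1(Y)|$. A knot in $S^3$ is an *instanton L-space knot* if some positive surgery on it is an instanton L-space.

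**Theorem** (Li–Ye [LY4, Theorem 1.4]). *Let $K\subset S^3$ be a nontrivial knot of genus $g$, and let $r>0$ be rational. Suppose that $I^\sharp(S^3_r(K);\mathbb Z)$ has no 2-torsion. Then:*

1. *$S^3_r(K)$ is an instanton L-space, so $K$ is an instanton L-space knot, and $r>2g-1$.*
2. *If $r\in\mathbb Z$, then $r\ge 2g-1+t_2(S^3_1(K))$. Here $t_2(S^3_1(K))\ge1$.*
3. *If $r\in\mathbb Z+\frac12$, then $r>2g$.*

### Previous work

The proof in [LY4] starts from a result of [LY3]: an integer surgery without 2-torsion yields a Floer simple dual knot. Its main step [LY4, Proposition 2.4] shows that this forces $K$ to be an L-space knot. That step uses:

- the first differentials of the spectral sequences from $KHI$ to $I^\sharp$, and their extension to slope $0$;
- composition laws for bypass maps, from the classification of tight contact structures on $T^2\times I$;
- a new characterization of the invariant $\tau_I$;
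- two rank estimates, one proved with an octahedral diagram.

The slope bounds then use the existence of 2-torsion for $1$-surgery [LY3] and earlier computations for dual knots of L-space knots. Heegaard Floer analogues of the main step appear in [Ef] and [LY3].

Later, Li–Ye [LY5] and Ghosh–Miller Eismeier [GM] found a formula for $\dim I^\sharp(S^3_r(K);\mathbb F_2)$. The paper [GM] also improves the slope bound, but it quotes [LY4] for the L-space conclusion. See [Ye, BLY] for related results on singular instanton homology. I know of no earlier proof of the L-space conclusion that avoids the main step of [LY4].

### What is new

The new contribution is the proof in Section 3, which replaces that main step by a parity argument and one polynomial identity. None of the four ingredients listed above appears, and no two maps are ever composed. The same identity gives the strict slope bounds. The existence of 2-torsion for $1$-surgery becomes a consequence instead of an input.

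Two ideas are kept from [LY3, LY4]: bounding the homology of dual knots by Bhat's triangle, and reaching rational slopes by cabling. The use of the different grading shifts of the two bypass triangles goes back to [Li, LY1].

## 2. Quoted results

Fix a nontrivial knot $K$ of genus $g$. Let $\widetilde K_r\subset S^3_r(K)$ be the core of the surgery solid torus. Let $V_r=KHI(-S^3_r(K),\widetilde K_r)$ be its sutured instanton knot homology, a finite-dimensional complex vector space. Write
$$c(r)=\dim I^\sharp(S^3_r(K);\mathbb C),\qquad f(r)=\dim I^\sharp(S^3_r(K);\mathbb F_2),\qquad k(r)=\dim V_r .$$
These dimensions do not depend on the orientation of the ambient manifold. We always have $c(r)\le f(r)$, and the hypothesis of the theorem is $c(r)=f(r)$.

We use the following general facts, all of which predate [LY4].

**(A) Basic properties of $I^\sharp$.** The Euler characteristic [Sc, Corollary 1.4] gives
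$$c(p/q)\ge |p|. \tag{A1}$$
Floer's exact triangle ([Sc, §7.5], [BS1, §2.2]) and $\dim I^\sharp(S^3;\mathbb F_2)=1$ give, for $n\in\mathbb Z$,
$$f(n\pm\tfrac12)\le f(n)+f(n\pm1),\qquad f(n\pm1)\le f(n)+1. \tag{A2}$$
A lens space $L$ with $|H_1(L)|=q$ has $I^\sharp(L;\mathbb Z)\cong\mathbb Z^q$ [Sc, Corollary 1.2]. So the Künneth formula ([KM2, Corollary 5.9], [Sc, §7.7]) gives
$$I^\sharp(Y\# L;\mathbb Z)\cong I^\sharp(Y;\mathbb Z)^{\oplus q}. \tag{A3}$$

**(B) Surgeries over $\mathbb C$** (Baldwin–Sivek). By [BS1, Theorem 1.1], there are integers $r_0$ and $\nu$, depending only on $K$, such that
$$c(p/q)=q\,r_0+|p-q\nu| \tag{B1}$$
for all coprime $p\ne0$ and $q\geq 1$. By [BS3, Theorem 1.15], if $K$ is an instanton L-space knot and $p,q>0$ are coprime, then
$$c(p/q)=p\iff p/q\ge 2g-1. \tag{B2}$$
In that case, comparing (B1) with (B2) gives $r_0=\nu=2g-1$.

**(C) Bhat's triangle.** For any framed knot $J$ in a closed, connected, oriented 3-manifold $Y$, there is an exact triangle [Bh, Theorem 1.1]
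$$\cdots\to I^\sharp(Y_0(J);\mathbb F_2)\to I^\sharp(Y_2(J);\mathbb F_2)\to I^\sharp(Y,J;\mathbb F_2)\to\cdots .$$
By Kronheimer–Mrowka ([KM3, Lemma 7.7] and [KM2, Proposition 1.4]; see [LY3, §1.2]), its third term satisfies
$$\dim I^\sharp(Y,J;\mathbb F_2)=2\dim I^\natural(Y,J;\mathbb F_2)\ge 2\dim I^\natural(Y,J;\mathbb C)=2\dim KHI(Y,J).$$

**(D) The rank inequality** [LY1, Theorem 1.2]. Every knot $J$ in a rational homology sphere $Y$ satisfies $\dim I^\sharp(Y;\mathbb C)\le\dim KHI(Y,J)$. Thus $c(r)\le k(r)$ for $r\neq0$.

**(E) The two bypass triangles.** A minimal genus Seifert surface defines the Alexander grading $V_{p/q}=\bigoplus_h V_{p/q}(h)$, where $h\in\mathbb Z+\frac{p-1}2$. For all $n,h\in\mathbb Z$ and each choice of sign, there is an exact triangle
$$V_{n+1}\big(h\mp\tfrac n2\big)\longrightarrow V_{n+\frac12}(h)\longrightarrow V_n\big(h\pm\tfrac{n+1}2\big)\xrightarrow{\ \delta_\pm\ }V_{n+1}\big(h\mp\tfrac n2\big).$$
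This is [LY2, Lemma 2.13], where $V_r$ is written $\mathbf\Gamma_{-r}$. The underlying ungraded triangle is due to Baldwin–Sivek [BS2, §4]; see [LY5, §8] for a correction to its proof.

**(F) The extreme gradings.** For every integer $n\ge1$, both spaces $V_n\big(\pm(g+\frac{n-1}2)\big)$ are nonzero.

This is a form of genus detection. By [LY2, Lemma 2.6], each of these spaces lies in an exact triangle with $V_{n-1}\big(\pm(g+\frac n2)\big)$ and $KHI(-S^3,K,\pm g)$. The former is zero by the adjunction inequality [LY2, Lemma 2.5], and the latter is nonzero by [KM1, Proposition 7.16].

## 3. Half-integer slopes

**Proposition.** *Let $n\ge0$ be an integer with $f(n+\frac12)=c(n+\frac12)$. Then $c(n+\frac12)=2n+1$ and $n\ge 2g$.*

*Proof.* Put $s=n+\frac12$, $a=k(n)$ and $b=k(n+1)$.

**Step 1: both bypass triangles split.** Let $\mu$ and $\lambda$ be the meridian and Seifert longitude of $K$. For an integer $m$, the dual knot $\widetilde K_m$ has meridian $m\mu+\lambda$, and $\mu$ is a longitude for it. Moreover,
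$$(2n+1)\mu+2\lambda\;=\;2(n\mu+\lambda)+\mu\;=\;2\big((n+1)\mu+\lambda\big)-\mu .$$
So for both $m=n$ and $m=n+1$, the manifolds $S^3$ and $S^3_s(K)$ are integer surgeries on $\widetilde K_m$ whose framings differ by $2$. Now (C), the hypothesis and (D) give
$$2\max(a,b)\;\le\; f(s)+1\;=\;c(s)+1\;\le\; k(s)+1. \tag{1}$$
In particular, $a+b-k(s)\le1$. On the other hand, exactness in (E), summed over $h$, gives
$$a+b-k(s)=2\operatorname{rank}\delta_+=2\operatorname{rank}\delta_- .$$
Hence $\delta_+=\delta_-=0$ and $k(s)=a+b$.

**Step 2: compare the two splittings.** Let $P_r(t)=\sum_h\dim V_r(h)\,t^h$. Since $\delta_\pm=0$, the two triangles in (E) give
$$t^{n/2}P_{n+1}+t^{-(n+1)/2}P_n\;=\;P_s\;=\;t^{-n/2}P_{n+1}+t^{(n+1)/2}P_n .$$
Rearranging and multiplying by $t^{(n+1)/2}$, we obtain
$$(t^{n+1}-1)\,P_n(t)=t^{1/2}\,(t^n-1)\,P_{n+1}(t). \tag{2}$$
Differentiating at $t=1$ gives $(n+1)a=nb$, that is, $a=n(b-a)$.

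By (1) we have $2b\le a+b+1$, so $b-a\le1$. Therefore $a\le n$ and $b\le n+1$. By (A1) and (D),
$$2n+1\le c(s)\le k(s)=a+b\le 2n+1 .$$
Thus $c(s)=2n+1$ and $a=n$.

**Step 3: the genus bound.** We now know that $K$ is an instanton L-space knot. So (B2) gives $s\ge 2g-1$, and hence $n\ge2g-1$.

Suppose that $n=2g-1$. Then $n$ is odd, so $P_n$ has integer exponents. By (2), $P_n(\zeta)=0$ for every $n$-th root of unity $\zeta\ne1$. Averaging over all $n$-th roots of unity gives
$$\sum_{h\equiv0\ (\mathrm{mod}\ n)}\dim V_n(h)=\frac1n\sum_{\zeta^n=1}P_n(\zeta)=\frac an=1 .$$
But $g+\frac{n-1}2=n$, so $V_n(n)$ and $V_n(-n)$ are both nonzero by (F). The sum is therefore at least $2$, a contradiction. Hence $n\ge 2g$. ∎

The exceptional behaviour of the dual knot at slope $2g-1$, seen in Step 3, is familiar in Heegaard Floer homology from work of Hedden [He] and Rasmussen [Ra].

## 4. Proof of the theorem

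**Half-integer slopes.** The Proposition proves (1) and (3) of the theorem in this case.

**Integer slopes.** Let $r=n\ge1$ and suppose $f(n)=c(n)$. Choose $\varepsilon=\pm1$ with $\varepsilon(n-\nu)\ge0$. By (B1),
$$c(n+\tfrac\varepsilon2)=2r_0+|2(n-\nu)+\varepsilon|=2c(n)+1 .$$
By (A2),
$$f(n+\tfrac\varepsilon2)\le 2f(n)+1=2c(n)+1 .$$
So $f=c$ at the positive half-integer $n+\frac\varepsilon2$, and the Proposition gives $2c(n)+1=2n+\varepsilon$. Since $c(n)\ge n$ by (A1), we must have $\varepsilon=1$ and $c(n)=n$. The Proposition then also gives $n\ge2g$. This proves part (1) for integer slopes.

In particular, the hypothesis never holds at $r=1$. So $t_2(S^3_1(K))\ge1$ for every nontrivial knot.

For part (2), recall that $r_0=\nu=2g-1$, so $c(1)=4g-3$ by (B1). By (A2), $f(1)\le f(n)+(n-1)=2n-1$. Hence
$$t_2(S^3_1(K))=\tfrac12\big(f(1)-c(1)\big)\le n-(2g-1),$$
as required.

**All other slopes.** Let $r=p/q$ in lowest terms, with $q\ge2$. As in [LY4], let $J$ be the $(p,q)$-cable of $K$, with winding number $q$. It is a nontrivial knot, and by [Go, Corollary 7.3],
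$$S^3_{pq}(J)\cong S^3_{p/q}(K)\,\#\,L(q,p).$$
By (A3), the group $I^\sharp(S^3_{pq}(J);\mathbb Z)$ has no 2-torsion and has rank $q\,c(r)$. The integer case, applied to $J$, says that this rank is $pq$. So $c(r)=p$, and $S^3_r(K)$ is an instanton L-space. Finally, (B2) gives $r\ge2g-1$, and the inequality is strict because $r$ is not an integer. ∎

## References

[Bh] D. Bhat, *Surgery exact triangles in instanton theory*, arXiv:2311.04242.

[BLY] D. Bhat, Z. Li and F. Ye, *Instanton 2-torsion and fibered knots*, arXiv:2512.24206.

[BS1] J. A. Baldwin and S. Sivek, *Framed instanton homology and concordance*, J. Topol. 14 (2021), 1113–1175.

[BS2] J. A. Baldwin and S. Sivek, *Khovanov homology detects the trefoils*, Duke Math. J. 171 (2022), 885–956.

[BS3] J. A. Baldwin and S. Sivek, *Instantons and L-space surgeries*, J. Eur. Math. Soc. 25 (2023), 4033–4122.

[Ef] E. Eftekhary, *Knots which admit a surgery with simple knot Floer homology groups*, arXiv:1003.3567.

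[GM] S. Ghosh and M. Miller Eismeier, *Framed instanton homology and Frøyshov's invariant*, arXiv:2511.18885.

[Go] C. McA. Gordon, *Dehn surgery and satellite knots*, Trans. Amer. Math. Soc. 275 (1983), 687–708.

[He] M. Hedden, *On Floer homology and the Berge conjecture on knots admitting lens space surgeries*, arXiv:0710.0357.

[KM1] P. B. Kronheimer and T. S. Mrowka, *Knots, sutures, and excision*, J. Differential Geom. 84 (2010), 301–364.

[KM2] P. B. Kronheimer and T. S. Mrowka, *Khovanov homology is an unknot-detector*, Publ. Math. IHÉS 113 (2011), 97–208.

[KM3] P. B. Kronheimer and T. S. Mrowka, *Tait colorings, and an instanton homology for webs and foams*, J. Eur. Math. Soc. 21 (2019), 55–119.

[Li] Z. Li, *Knot homologies in monopole and instanton theories via sutures*, J. Symplectic Geom. 19 (2021), 1339–1420.

[LY1] Z. Li and F. Ye, *Instanton Floer homology, sutures, and Heegaard diagrams*, J. Topol. 15 (2022), 39–107.

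[LY2] Z. Li and F. Ye, *Knot surgery formulae for instanton Floer homology, I: The main theorem*, Geom. Topol. 29 (2025), 2269–2342. Numbering as in arXiv:2206.10077.

[LY3] Z. Li and F. Ye, *2-torsion in instanton Floer homology*, Adv. Math. 472 (2025), 110289.

[LY4] Z. Li and F. Ye, *Instanton 2-torsion and Dehn surgeries*, arXiv:2508.03394.

[LY5] Z. Li and F. Ye, *Instanton dimensions of knot surgeries over arbitrary fields*, arXiv:2511.17877.

[Ra] J. Rasmussen, *Lens space surgeries and L-space homology spheres*, arXiv:0710.2531.

[Sc] C. Scaduto, *Instantons and odd Khovanov homology*, J. Topol. 8 (2015), 744–810.

[Ye] F. Ye, *Singular instanton homology of dual knots*, arXiv:2511.19883.
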